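\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand\sE{{\mathcal E}}
\newcommand\sO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\reg{{\rm reg}}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generically ample cotangent bundles without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Peternell, smooth or terminal projective varieties of general type have generically ample cotangent sheaves. We deduce this from Miyaoka's generic nefness by means of the Hodge index theorem and the closedness of holomorphic forms. Singularities are handled with the local flow of a vector field. The argument applies to every normal $\bQ$-factorial projective variety whose resolution is of general type.
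\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective manifold $X$ of general type has a finite automorphism group, hence no non-zero vector fields. Answering a question of Hitchin, Peternell \cite{Pe11} proved that in fact
\begin{equation}\label{eq:hitchin}
H^0(X,T_X^{\otimes m}\otimes L)=0
\end{equation}
for all $m>0$ and all numerically trivial line bundles $L$. This is a consequence of his main theorem \cite[Theorem 4.11]{Pe11}: \emph{if $X$ is of general type and is smooth, or $\bQ$-factorial with terminal singularities, then $\Omega^1_X$ is generically ample.} That is, $\Omega^1_X$ is ample on general complete intersection curves of large degree, for every choice of polarizations.

By Miyaoka \cite{Mi87}, $\Omega^1_X$ is nef on these curves as soon as $X$ is not uniruled. So the problem is to exclude a quotient $Q$ of $\Omega^1_X$ of degree zero. In \cite{Pe11} this takes three further deep results. The pseudo-effectivity of $\det Q$ \cite{CP11} gives $\det Q\equiv0$. The minimal model program \cite{BCHM10} transports $Q$ to a minimal model. There $Q$ contradicts the semistability theorem of Tsuji and Enoki \cite{Ts88,En88}, which comes from K\"ahler--Einstein theory. The shortest alternative we can assemble from the literature replaces the last two results by Bogomolov--Sommese vanishing on singular spaces \cite[Theorem 7.2]{GKKP11}; compare Druel's treatment of codimension one foliations \cite{Dr21}. That vanishing theorem, however, rests on the extension theorem for reflexive forms, which is proved with the minimal model program in \cite{GKKP11} and with Hodge modules in \cite{KS21}.

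We show that a quotient of degree zero can be excluded without any of these results. Perturbing one polarization gives $\det Q\equiv 0$ by the Hodge index theorem. Thus $Q$ defines a multivector field with values in a numerically trivial sheaf. After cutting by hyperplanes, we contract this field with roots of pluricanonical forms. The resulting forms are holomorphic on a smooth projective cover, hence closed, and this forces the field to vanish. The type of the singularities plays no role, and we obtain a stronger statement (Theorem \ref{thm:main}): \emph{if $X$ is normal, $\bQ$-factorial and projective, and a resolution of $X$ is of general type, then $\Omega^1_X$ is generically ample.} Besides textbook material, such as resolution of singularities and Bertini's theorems, we use only the theorems of Miyaoka and Mehta--Ramanathan, which are also the starting point of \cite{Pe11}.

For manifolds our proof combines two known arguments. The deduction of numerical triviality from generic nefness was used by Ou \cite{Ou23} for tangent bundles; see also \cite[Lemma 4.1]{GKP16}. The argument with closed forms is Bogomolov's \cite{Bo79}. His theorem is applied to surfaces already in \cite{Pe11}, and twisted multivector fields on non-uniruled manifolds are studied in \cite{LPT18}. For singular varieties the closest work is that of Greb, Kebekus and Kov\'acs \cite{GKK10}, who extend $(n-1)$-forms on log canonical $n$-folds by lifting local flows to a functorial resolution. The idea of using flows is taken from there. What we add is that hyperplane sections reduce our problem to this one degree, and that the flow need not be lifted, since it suffices to pull back a form along it.

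Section \ref{sec:nef} contains the definitions and two numerical lemmas. In Section \ref{sec:fields} we prove the vanishing of multivector fields, first on manifolds and then in general. The main theorem follows in Section \ref{sec:cot}.

\section{Generically nef sheaves}\label{sec:nef}

Throughout, $X$ is a normal complex projective variety of dimension $n$ with smooth locus $X_\reg$, and $\pi:\hat X\to X$ is a birational morphism from a projective manifold. We say that $X$ is \emph{of general type} if $K_{\hat X}$ is big. For terminal $X$ this is equivalent to $K_X$ being big. In this section $n\geq2$.

\begin{definition}
A \emph{polarization} is a tuple $h=(H_1,\dots,H_{n-1})$ of ample divisors. We write $D\cdot h=D\cdot H_1\cdots H_{n-1}$.
\begin{enumerate}
\item A curve is \emph{MR-general} for $h$ if it is cut out by general members of the systems $|m_iH_i|$ with $m_i\gg0$. Such a curve is smooth and avoids any given closed set of codimension at least two.
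\item Let $\sE$ be a coherent sheaf which is locally free in codimension one. Then $\sE$ is \emph{generically nef} (\emph{generically ample}) if, for every $h$, its restriction to an MR-general curve is nef (ample).
\item A $\bQ$-Cartier divisor $D$ is \emph{generically nef} if $D\cdot h\geq0$ for every $h$.
\end{enumerate}
\end{definition}

The Mehta--Ramanathan theorem \cite{MR82}, see also \cite{Fl84}, says that an $h$-semistable torsion free sheaf restricts to a semistable bundle on an MR-general curve. It gives the usual criterion for generic ampleness.

\begin{lemma}\label{lem:MR}
Let $\sE$ be locally free in codimension one. If $c_1(Q)\cdot h>0$ for every non-zero torsion free quotient $Q$ of $\sE$, then $\sE|_C$ is ample for $C$ MR-general for $h$.
\end{lemma}

\begin{proof}
In the Harder--Narasimhan filtration of $\sE/{\rm torsion}$, the graded piece of least slope is a quotient of $\sE$. So all the pieces have positive slope, and $\sE|_C$ is a successive extension of semistable bundles of positive degree. These are ample \cite[Theorem 2.4]{Ha71}, and so is $\sE|_C$.
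\end{proof}

We use the Hodge index theorem in the following form \cite[p.~305]{Kl66}. For a $\bQ$-Cartier divisor $D$ and ample divisors $H_i$,
\begin{equation}\label{eq:hodge}
D\cdot H_1\cdot H_2\cdots H_{n-1}=D^2\cdot H_2\cdots H_{n-1}=0\quad\Longrightarrow\quad D\equiv0 .
\end{equation}
Indeed, by Bertini any irreducible curve lies on an irreducible surface cut out by large multiples of $H_2,\dots,H_{n-1}$. On a resolution of this surface $H_1^2>0$ and $D\cdot H_1=D^2=0$, so $D$ is numerically trivial there.

\begin{lemma}\label{lem:trivial}
Let $D$ be a generically nef $\bQ$-Cartier divisor. If $D\cdot h=0$ for one polarization $h$, then $D\equiv0$.
\end{lemma}

\begin{proof}
For small rational $t$ of either sign, $H_1+tD$ is ample. Therefore
$$0\leq D\cdot(H_1+tD)\cdot H_2\cdots H_{n-1}=t\,D^2\cdot H_2\cdots H_{n-1}.$$
Hence $D^2\cdot H_2\cdots H_{n-1}=0$, and \eqref{eq:hodge} applies.
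\end{proof}

\section{Multivector fields}\label{sec:fields}

The aim of this section is the following vanishing theorem. Normality is the only assumption on the singularities.

\begin{theorem}\label{thm:van}
Let $D$ be a $\bQ$-Cartier Weil divisor on $X$ such that $K_{\hat X}-\pi^*D$ is big. Then
$$H^0\bigl(X_\reg,\textstyle\bigwedge^qT_X\otimes\sO_X(D)\bigr)=0\qquad\text{for }1\leq q\leq n.$$
\end{theorem}

Rational functions, forms and vector fields pull back along dominant maps between varieties of the same dimension, and we denote the pull-backs by the same letters. Contraction is written $\iota$. We begin with Bogomolov's argument \cite{Bo79}.

\begin{lemma}\label{lem:bog}
Let $Y$ be a projective manifold of dimension $n$ and $\theta$ a rational $p$-form on $Y$, where $0\leq p<n$. Let $f_0,\dots,f_n$ be non-zero rational functions such that $f_1/f_0,\dots,f_n/f_0$ are algebraically independent. Suppose that for some $m>0$ all the $f_j\theta^{\otimes m}$ are holomorphic sections of $(\Omega^p_Y)^{\otimes m}$. Then $\theta=0$.
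\end{lemma}

\begin{proof}
Passing to a projective manifold generically finite over $Y$, we may assume that $f_j=s_j^m$ with rational functions $s_j$. The form $s_j\theta$ is holomorphic because its $m$-th tensor power is. Since $Y$ is projective, it is closed. With $\omega=s_0\theta$ and $u_j=s_j/s_0$ we get
$$0=d(u_j\omega)=du_j\wedge\omega\qquad(1\leq j\leq n).$$
At a general point the $du_j$ form a basis of the cotangent space. As $p<n$, it follows that $\omega=0$.
\end{proof}

In the situation of Theorem \ref{thm:van}, fix a rational $n$-form $\sigma\neq0$. By bigness there are $m>0$, with $mD$ Cartier, and non-zero rational functions $f_0,\dots,f_n$ such that $f_1/f_0,\dots,f_n/f_0$ are algebraically independent and
\begin{equation}\label{eq:f}
\ddiv f_j+m(\ddiv\sigma-\pi^*D)\geq0\quad\text{on }\hat X .
\end{equation}
We regard a section $w$ of $\bigwedge^qT_X\otimes\sO_X(D)$ on $X_\reg$ as a rational $q$-vector field with $\ddiv w\geq-D$, and put
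$$\theta=\iota_w\sigma .$$
This is a rational form of degree $n-q<n$, and it is zero only if $w$ is.

\begin{proof}[Proof of Theorem \ref{thm:van} for $X=\hat X$ smooth]
We have $\ddiv\theta\geq\ddiv\sigma-D$. By \eqref{eq:f} all the $f_j\theta^{\otimes m}$ are holomorphic, so $\theta=0$ by Lemma \ref{lem:bog}.
\end{proof}

A reader interested only in manifolds can now go to Section \ref{sec:cot}. If $X$ is singular, the tensors $f_j\theta^{\otimes m}$ might have poles over the singular locus. The next lemma will exclude this, on a suitable cover, when $q=1$.

\begin{lemma}\label{lem:flow}
Let $U\subset X$ be an affine open set, and let $V\xrightarrow{\rho}U'\xrightarrow{\nu}U$ be dominant morphisms of $n$-dimensional varieties, with $V$ smooth and $U'$ normal and affine. Let $\xi$ be a regular vector field on $U'_\reg$ and $f$ a rational function on $X$. If $\tau=f\sigma^{\otimes m}$ is holomorphic on $\pi^{-1}(U)$, then $f(\iota_\xi\sigma)^{\otimes m}$ is holomorphic on $V$.
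\end{lemma}

\begin{proof}
By normality $\xi$ is a derivation of $\sO(U')$. After choosing a closed embedding $U'\subset\bC^N$, we extend $\xi$ to a polynomial vector field on $\bC^N$. This field preserves the ideal of $U'$, so its local flow $\varphi_t$ preserves $U'$. Hence, for a small ball $B$ around any given point of $V$ and a small disc $\Delta$ around $0\in\bC$, we have a holomorphic map
$$\Phi:B\times\Delta\to U,\qquad \Phi(z,t)=\nu\bigl(\varphi_t(\rho(z))\bigr).$$
Its image is Zariski dense, since $\Phi(\cdot,0)=\nu\circ\rho$.

Embed $\hat X\subset\bP^M$ and write $\pi^{-1}=[a_0:\dots:a_M]$ with $a_i\in\sO(U)$. Cancelling locally the common factors of the functions $a_i\circ\Phi$, we see that $\Psi=\pi^{-1}\circ\Phi$ is holomorphic outside an analytic subset of codimension at least two in $B\times\Delta$. It takes values in $\pi^{-1}(U)$ because $\pi\circ\Psi=\Phi$. By Hartogs' theorem, $\Psi^*\tau$ extends to a holomorphic section of $(\Omega^n_{B\times\Delta})^{\otimes m}$.

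Contract each of the $m$ factors with $\partial/\partial t$ and pull back to $B\times\{0\}$. This gives a holomorphic section of $(\Omega^{n-1}_B)^{\otimes m}$. Near a general point of $B$, the maps $\rho$, $\nu$ and $\pi$ identify $V$, $U'$, $U$ and $\hat X$ locally. Under these identifications $\Psi(z,0)=z$ and $\partial_t\Psi(z,0)=\xi(z)$. So the section just constructed is $f(\iota_\xi\sigma)^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van} in general]
We use induction on $q$.

\smallskip\noindent
\emph{The case $q=1$.} Cover $X$ by finitely many affine open sets $U_a$ on which $mD=\ddiv g_a$, and choose $m$-th roots $\gamma_a$ of $g_a$ in an algebraic closure of $\bC(X)$. Let $Y$ be a projective resolution of the normalization of $X$ in the field generated by all the $\gamma_a$. By Lemma \ref{lem:bog} it suffices to show that each $f_j\theta^{\otimes m}$ is holomorphic on the preimage $V_a\subset Y$ of each $U_a$.

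The map $V_a\to U_a$ factors through the normalization $U_a'$ of $U_a$ in $\bC(X)(\gamma_a)$. The order of $g_a$ along every prime divisor of $U_a$ is divisible by $m$, so $U_a'\to U_a$ is \'etale in codimension one. The divisor of $\gamma_a$ on $U_a'$ is the pull-back of $D$. Hence $\xi=\gamma_aw$ has no poles in codimension one on $U_a'$, and is regular on the smooth locus. By \eqref{eq:f}, the form $(f_j/g_a)\sigma^{\otimes m}$ is holomorphic on $\pi^{-1}(U_a)$. Lemma \ref{lem:flow} now shows that
$$\frac{f_j}{g_a}\,(\iota_{\gamma_aw}\sigma)^{\otimes m}=f_j\theta^{\otimes m}$$
is holomorphic on $V_a$.

\smallskip\noindent
\emph{The case $q\geq2$.} Suppose $w\neq0$. Fix a very ample divisor $H$ and let $Z\in|H|$ be general. By Bertini's theorems (see \cite{Se50} for normality), $Z$ is a normal variety with resolution $\hat Z=\pi^*Z$, and $Z^\circ=Z\cap X_\reg$ is smooth with complement of codimension at least two in $Z$. Thus $D_Z=(D+H)|_Z$ is a $\bQ$-Cartier Weil divisor. By adjunction,
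$$K_{\hat Z}-\pi^*D_Z\sim_\bQ(K_{\hat X}-\pi^*D)|_{\hat Z}.$$
This divisor is big: $K_{\hat X}-\pi^*D$ is the sum of an ample and an effective $\bQ$-divisor, and the general $\hat Z$ is not a component of the latter.

Let $z$ be a local equation of $Z^\circ$. The $(q-1)$-vector field $\iota_{dz}w$ is annihilated by $dz$, hence tangent to $Z^\circ$. Since $dz$ generates the conormal bundle $\sO_{Z^\circ}(-H)$, these local fields define a section
$$w_Z\in H^0\bigl(Z^\circ,\textstyle\bigwedge^{q-1}T_Z\otimes\sO_Z(D_Z)\bigr),$$
which extends to $Z_\reg$. The pairs $(x,Z)$ with $Z\in|H|$ and $x\in Z\cap X_\reg$ form an irreducible variety dominating $|H|$. On it the condition $(\iota_{dz}w)(x)\neq0$ is open. It holds somewhere, because $w\neq0$ and every cotangent direction at $x$ is conormal to a hyperplane section. So $w_Z\neq0$ for general $Z$, contradicting the induction hypothesis.
\end{proof}

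\begin{remark}
Suppose that $X$ has canonical singularities and that $L$ is a big $\bQ$-Cartier Weil divisor. Theorem \ref{thm:van} with $D=K_X-L$ says that $\sO_X(L)$ does not embed in $\Omega^p_X$ over $X_\reg$ for $p<n$. So this case of \cite[Theorem 7.2]{GKKP11} does not require the extension theorem.
\end{remark}

\section{The cotangent bundle}\label{sec:cot}

We recall Miyaoka's theorem \cite{Mi87}, as formulated in \cite[Theorem 5.1]{GKP16}.

\begin{theorem}\label{thm:miy}
If a normal projective variety $X$ of dimension at least two is not uniruled, then $\Omega^1_X$ is generically nef.
\end{theorem}

We can now prove the main result. It contains \cite[Theorem 4.11]{Pe11}, where terminal varieties are $\bQ$-factorial by definition.

\begin{theorem}\label{thm:main}
Let $X$ be a normal $\bQ$-factorial projective variety of general type. Then $\Omega^1_X$ is generically ample.
\end{theorem}

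\begin{proof}
For curves this is clear, so let $n\geq2$. Let $Q$ be a torsion free quotient of $\Omega^1_X$ of rank $q\geq1$, and write $(\bigwedge^qQ)^{**}=\sO_X(D)$. The Weil divisor $D$ is $\bQ$-Cartier. By Lemma \ref{lem:MR} we must show that $D\cdot h>0$ for every polarization $h$.

A variety of general type is not uniruled. By Theorem \ref{thm:miy}, the restriction of $Q$ to an MR-general curve, for any polarization, is a quotient of a nef bundle. Hence $D$ is generically nef.

Suppose that $D\cdot h=0$ for some $h$. Then $D\equiv0$ by Lemma \ref{lem:trivial}. Bigness depends only on the numerical class, so $K_{\hat X}-\pi^*D$ is big. But the map $\bigwedge^q\Omega^1_X\to\sO_X(D)$ gives a non-zero section of $\bigwedge^qT_X\otimes\sO_X(D)$ on $X_\reg$. This contradicts Theorem \ref{thm:van}.
\end{proof}

The vanishing \eqref{eq:hitchin} follows as in \cite{Pe11}, now for all these varieties.

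\begin{corollary}
Let $X$ be as in Theorem \ref{thm:main}, and let $L$ be a line bundle with $L\cdot h\leq0$ for some polarization $h$. Then $H^0(X_\reg,T_X^{\otimes m}\otimes L)=0$ for all $m>0$.
\end{corollary}

\begin{proof}
On an MR-general curve $C$ for $h$, the bundle $(\Omega^1_X)^{\otimes m}\otimes L^*$ is ample. Every section of its dual therefore vanishes on $C$. These curves sweep out a dense subset of $X$.
\end{proof}

\end{document}
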